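# A short proof of asymptotic normality for moment estimators of the Lévy process driving a multivariate CARMA process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockwell and Schlemm reconstruct $N$ unit increments of the Lévy process driving a multivariate CARMA process from observations at spacing $h$. Their main theorem says that, if $Nh\to0$, a generalized method of moments estimator has the same normal limit whether it is computed from the reconstructed or from the true increments. We give a short proof. Every discretization error is an average of small changes of the state process. As a result, the two empirical moment functions differ by $o_p(N^{-1/2})$ uniformly in the parameter, and only an i.i.d. problem remains. Several of the original hypotheses are not needed. The assumed bound on a derivative of the moment function must be understood as uniform in the parameter: we show by an example that the theorem is otherwise false.

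## 1. Introduction

A continuous-time autoregressive moving average (CARMA) process is the stationary output $Y$ of a linear filter with rational transfer function whose input is a Lévy process $L$. Formally,
$$P(D)U(t)=DL(t),\qquad Y(t)=Q(D)U(t),\qquad D=\frac{d}{dt},$$
where $P$ and $Q$ are matrix polynomials of degrees $p>q$. The Gaussian case goes back to [6]. Lévy input was introduced in [3], and the multivariate (MCARMA) version in [10].

Suppose that $P$ and $Q$ are known, that the law of $L$ depends on an unknown parameter $\vartheta$, and that $Y$ is recorded at spacing $h$ over a period of length $N$. Extending an idea from [4], Brockwell and Schlemm [5] express the increments $\Delta L_n=L(n)-L(n-1)$ through derivatives and integrals of $Y$. They discretize this expression and apply the generalized method of moments (GMM, [8]) to the result. Their main result, [5, Theorem 6.5], states that the estimator is consistent and asymptotically normal if $Nh\to0$, with the same covariance matrix as for the true increments.

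The proof in [5] uses a moment inequality for infinitely divisible laws, cumulant expansions, a stochastic Fubini theorem on an unbounded domain, a maximal inequality for Ornstein–Uhlenbeck processes, and an analysis of differences of iterated integrals of $L$. It then redevelops GMM theory for perturbed samples.

In this paper two observations replace all of these.

1. A forward difference is an average of the corresponding derivative over nearby times, and the trapezoidal rule is an exact integral with time rounded to the grid. The single bound $\|X(t)-X(u)\|_2\le C|t-u|^{1/2}$ for the state process $X$ therefore controls both schemes, for all orders $(p,q)$.
2. The resulting error in the empirical moment function is $o_p(N^{-1/2})$ uniformly in $\vartheta$. The estimator thus nearly minimizes the criterion of the true, i.i.d. sample, and the perturbed criterion never has to be differentiated.

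Our main result, Theorem 5.3, concerns the same estimator and the same rate as [5]. One hypothesis there requires interpretation. The moment function $g(x,\vartheta)$ is assumed to have a bounded $k$th derivative in $x$, and it is not said whether the bound may depend on $\vartheta$. If it may not, Theorem 5.3 contains the theorem of [5]. If it may, that theorem is false, as Section 6 shows.

The recovery formula and the estimator are due to [5]. The treatment of approximate minimizers is that of Pakes and Pollard [13], and the integral representation of finite differences is classical. We include proofs of all these steps. The closest later work known to us is [11], on M-estimation from unit-time residuals of univariate Lévy-driven stochastic differential equations with moments of all orders. As we do, it compares residuals with true increments through polynomial growth bounds and the Cauchy–Schwarz inequality. Other ways of recovering the noise of a CARMA process are given in [2, 7], tests based on recovered increments in [1], and a study of forward differences for autoregressions in [9]. We know of no other proof of the theorem of [5].

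### 1.1. Outline of the paper

Section 2 introduces the model and proves the one moment estimate that we need. Section 3 derives the recovery formula, and Section 4 bounds the error made in discretizing it. Section 5 proves the main theorem and compares its hypotheses with those of [5]. Section 6 contains the counterexample, which is not part of the proof.

### 1.2. Notation

We write $|\cdot|$ for Euclidean and operator norms, $|x|_W=(x^TWx)^{1/2}$, and $\|V\|_s=(\mathbb E|V|^s)^{1/s}$. Time derivatives $D$ are right derivatives, and $[f]_n=f(n)-f(n-1)$. The letter $C$ denotes finite deterministic constants that do not depend on time, $N$, $h$, $x$ or $\vartheta$. The symbols $O_p$ and $o_p$ refer to $N\to\infty$. Results of [5] are numbered as in the arXiv version.

## 2. Moments of multivariate CARMA processes

Let $L$ be a two-sided càdlàg Lévy process in $\mathbb R^m$ with finite variance. For $p>q\ge0$ let
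$$P(z)=A_0z^p+A_1z^{p-1}+\dots+A_p,\qquad Q(z)=B_0+B_1z+\dots+B_qz^q,$$
where $A_j\in\mathbb R^{m\times m}$, $A_0=I_m$ and $B_j\in\mathbb R^{d\times m}$. As in [5, Theorem 6.5], the process $Y$ is given in controller canonical form; see [14] for the existence of this form. The state $X$ consists of blocks $X^{(1)},\dots,X^{(p)}$ in $\mathbb R^m$, and
$$dX^{(j)}=X^{(j+1)}dt\quad(j<p),\qquad dX^{(p)}=-\sum_{j=1}^pA_{p+1-j}X^{(j)}dt+dL,\qquad Y=\sum_{j=0}^qB_jX^{(j+1)}.\tag{2.1}$$
We abbreviate the state equation as $dX=\mathbf AX\,dt+E_p\,dL$, where $\mathbf A$ is the block companion matrix of $P$. The following assumptions from [5] are in force throughout.

**Assumption 1.** All zeros of $\det P(z)$ lie in the open left half-plane.

**Assumption 2.** The matrices $B_q$ and $B_q^TB_0$ have rank $m$. With $B_q^{\sim1}=(B_q^TB_q)^{-1}B_q^T$, all zeros of $\det(B_q^{\sim1}Q(z))$ lie in the open left half-plane.

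The eigenvalues of $\mathbf A$ are the zeros of $\det P$, so $|e^{\mathbf At}|$ decays exponentially. We take $X$ to be the stationary solution
$$X(t)=\int_{-\infty}^te^{\mathbf A(t-u)}E_p\,dL(u).$$
By (2.1),
$$D^\nu Y=\sum_{j=0}^qB_jX^{(j+1+\nu)},\qquad 0\le\nu\le p-q-1,\tag{2.2}$$
and these processes have absolutely continuous paths for $\nu<p-q-1$.

**Lemma 2.1.** *If $\|L(1)\|_s<\infty$ for some $s\ge2$, then for all real $t,u$,*
$$\|X(t)\|_s\le C,\qquad \|X(t)-X(u)\|_2\le C|t-u|^{1/2}.$$

*Proof.* Since $L(t)-t\,\mathbb EL(1)$ is a martingale, Jensen's inequality gives $\|L(t)\|_s\le C$ on $[0,1]$. Hence, integrating by parts,
$$V=\int_0^1e^{\mathbf A(1-u)}E_p\,dL(u)=E_pL(1)+\mathbf A\int_0^1e^{\mathbf A(1-u)}E_pL(u)\,du$$
satisfies $\|V\|_s<\infty$. Cutting $(-\infty,t]$ into unit intervals gives $X(t)=\sum_{j\ge0}e^{\mathbf Aj}V_j$, where each $V_j$ is distributed as $V$. This proves the first bound.

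For $0\le v\le1$, the state equation gives $\|X(u+v)-X(u)\|_2\le Cv+\|L(v)\|_2$, and
$$\|L(v)\|_2^2=v\operatorname{tr}\operatorname{Cov}L(1)+v^2|\mathbb EL(1)|^2\le Cv.$$
For $v>1$ the second bound follows from the first. ∎

## 3. Exact recovery of the increments from a continuous record

Let $q\ge1$, and let $Z$ be the vector formed by $X^{(1)},\dots,X^{(q)}$. Multiplying the last equation in (2.1) by $B_q^{\sim1}$ expresses $X^{(q+1)}$ through $Z$ and $Y$. Thus
$$DZ=\mathbf BZ+E_qY,\tag{3.1}$$
where $\mathbf B$ is the block companion matrix of the monic polynomial $B_q^{\sim1}Q$, and $E_q$ is the block column with entries $0,\dots,0,B_q^{\sim1}$. By Assumption 2, $\mathbf B$ is invertible and $|e^{\mathbf Bn}|\le C\rho^n$ for some $\rho\in(0,1)$. Variation of constants gives
$$Z(n)=e^{\mathbf B}Z(n-1)+\int_{n-1}^ne^{\mathbf B(n-u)}E_qY(u)\,du.\tag{3.2}$$

With the block rows $J=(0,\dots,0,I_m)$ and $\underline A=(A_p,\dots,A_{p-q+1})$, put
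$$F_\nu=\sum_{j=\nu+1}^{p-q}A_{p-q-j}J\mathbf B^{j-1-\nu}E_q,\qquad H=\underline A\mathbf B^{-1}+\sum_{j=0}^{p-q}A_{p-q-j}J\mathbf B^j,$$
$$K=-\underline A\mathbf B^{-1}E_q=A_p(B_q^{\sim1}B_0)^{-1}B_q^{\sim1}.$$

**Proposition 3.1** ([5, Theorem 4.3]). *For every $n$,*
$$\Delta L_n=\sum_{\nu=0}^{p-q-1}F_\nu[D^\nu Y]_n+H[Z]_n+K\int_{n-1}^nY(u)\,du.\tag{3.3}$$

*Proof.* All integrals are over $[n-1,n]$. Integrate the equation for $X^{(p)}$, using $\int X^{(j)}=[X^{(j-1)}]_n$ for $j>q$, to get
$$\Delta L_n=\sum_{j=0}^{p-q}A_{p-q-j}[X^{(q+j)}]_n+\underline A\int Z.$$
Now substitute the following consequences of (3.1):
$$X^{(q+j)}=JD^jZ=J\mathbf B^jZ+\sum_{\nu=0}^{j-1}J\mathbf B^{j-1-\nu}E_qD^\nu Y,\qquad \int Z=\mathbf B^{-1}\Big([Z]_n-E_q\int Y\Big).\qquad∎$$

**Remark 3.2.** The matrix $J$, which selects the last block of $Z$, is misprinted as $E_q^T$ in [5]; the two agree when $B_q=I_m$. For $q=0$ we have $X^{(j)}=B_0^{\sim1}D^{j-1}Y$. Then (3.3) holds with $F_\nu=A_{p-1-\nu}B_0^{\sim1}$ and $K=A_pB_0^{\sim1}$, and the terms involving $Z$ are omitted here and below.

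## 4. Approximate recovery of the increments from a discrete record

Let $h^{-1}\in\mathbb N$. The forward differences and the trapezoidal rule on $[n-1,n]$ are
$$\Delta_h^\nu f(t)=h^{-\nu}\sum_{i=0}^\nu(-1)^{\nu-i}\binom\nu i f(t+ih),\qquad T_nf=\frac h2\sum_{i=1}^{1/h}\big(f(n-ih)+f(n-ih+h)\big).$$
The reconstructed increments of [5] are obtained by using these in (3.2) and (3.3):
$$\widehat Z(n)=e^{\mathbf B}\widehat Z(n-1)+T_n\big(e^{\mathbf B(n-\cdot)}E_qY\big),\tag{4.1}$$
$$\widehat{\Delta L}_n=\sum_{\nu=0}^{p-q-1}F_\nu[\Delta_h^\nu Y]_n+H[\widehat Z]_n+K\,T_nY.\tag{4.2}$$
The starting value $\widehat Z(0)$ may be any random vector, with no moment or independence condition. If it varies with $N$ or $h$, it is understood to stay bounded in probability.

**Proposition 4.1.** *If $\|L(1)\|_s<\infty$ for some $s\ge2$, then $\widehat{\Delta L}_n=\Delta L_n+\varepsilon_n+\delta_n$ for all $n\ge1$, where*
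$$\|\varepsilon_n\|_2\le Ch^{1/2},\qquad\|\varepsilon_n\|_s\le C,\qquad|\delta_n|\le C\rho^n|\widehat Z(0)-Z(0)|.$$

*Proof.* Call a family of random vectors *small* if its members satisfy the two bounds claimed for $\varepsilon_n$ with a common constant. By Lemma 2.1, the vectors $hX(t)$ are small, and so are the increments $X(t)-X(u)$ with $|t-u|\le ph$. By Minkowski's inequality, smallness is preserved under averaging, and under linear combinations whose deterministic matrix coefficients have a bounded sum of norms.

Let $\bar u$ be the point of $h\mathbb Z$ nearest to $u$. For $1\le\nu\le p-q-1$,
$$\Delta_h^\nu Y(n)=\int_{[0,1]^\nu}D^\nu Y\big(n+h(u_1+\dots+u_\nu)\big)\,du,\qquad T_nf=\int_{n-1}^nf(\bar u)\,du.\tag{4.3}$$
The first identity follows by iterating $\Delta_h^1f(t)=\int_0^1Df(t+hu)\,du$. The second holds because rounding gives weight $h$ to each interior grid point and weight $h/2$ to each endpoint.

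By (2.2) and the first identity, the errors $\Delta_h^\nu Y(n)-D^\nu Y(n)$ are small; for $\nu=0$ they vanish. If $\varphi$ is a Lipschitz matrix function on $[0,1]$, the second identity shows that the trapezoidal error for $\varphi(n-\cdot)Y$ is
$$\int_{n-1}^n\Big\{\varphi(n-\bar u)\big(Y(\bar u)-Y(u)\big)+\big(\varphi(n-\bar u)-\varphi(n-u)\big)Y(u)\Big\}\,du,$$
which is small too. This applies to $\varphi=I_d$ and to $\varphi(t)=e^{\mathbf Bt}E_q$. Denote the error in the latter case by $\eta_n$. Subtracting (3.2) from (4.1) and iterating gives
$$\widehat Z(n)-Z(n)=e^{\mathbf Bn}\big(\widehat Z(0)-Z(0)\big)+\sum_{j=1}^ne^{\mathbf B(n-j)}\eta_j,$$
and the sum is small because $\sum_j|e^{\mathbf Bj}|<\infty$. The difference between (4.2) and (3.3) is therefore a small term plus
$$\delta_n=H\big(e^{\mathbf Bn}-e^{\mathbf B(n-1)}\big)\big(\widehat Z(0)-Z(0)\big).\qquad∎$$

## 5. Generalized method of moments estimation from the recovered increments

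Let $(L_\vartheta)_{\vartheta\in\Theta}$ be a family of Lévy processes indexed by a compact set $\Theta\subset\mathbb R^r$, and let $L=L_{\vartheta_0}$. Let $g:\mathbb R^m\times\Theta\to\mathbb R^\kappa$ be measurable in $x$ and continuous in $\vartheta$. With $h=h_N$, put
$$M(\vartheta)=\mathbb Eg(L(1),\vartheta),\qquad M_N(\vartheta)=\frac1N\sum_{n=1}^Ng(\Delta L_n,\vartheta),\qquad\widehat M_N(\vartheta)=\frac1N\sum_{n=1}^Ng(\widehat{\Delta L}_n,\vartheta).$$
Given symmetric positive definite matrices $W_N$, which may be random, the estimator $\widehat\vartheta_N$ is any measurable minimizer of $|\widehat M_N(\vartheta)|_{W_N}$ over $\Theta$.

### 5.1. Comparison of the empirical moment functions

**Assumption 3.** For some integer $k\ge1$, the function $g$ is $k$ times differentiable in $x$, and $\nabla_x^kg$ is bounded on $\mathbb R^m\times\Theta$. Moreover, $\|L(1)\|_s<\infty$ for $s=\max\{2,2k-2\}$.

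**Proposition 5.1.** *Under Assumption 3,*
$$\sup_{\vartheta\in\Theta}|\widehat M_N(\vartheta)-M_N(\vartheta)|=O_p\big(h_N^{1/2}+N^{-1}\big).$$

*Proof.* Write $g(\cdot,\vartheta)=\pi_\vartheta+R_\vartheta$, where $\pi_\vartheta$ is the Taylor polynomial of order $k-1$ at the origin. Then $|R_\vartheta(x)|\le C|x|^k$ and $|\nabla_xR_\vartheta(x)|\le C|x|^{k-1}$. For fixed $x$, the continuous function $g(x,\cdot)$ is bounded on $\Theta$, and hence so is $\pi_\vartheta(x)$. The coefficients of $\pi_\vartheta$ are fixed linear combinations of its values on $\{0,\dots,k-1\}^m$, so they are bounded as well. Consequently,
$$|\nabla_xg(x,\vartheta)|\le C(1+|x|)^{k-1}.\tag{5.1}$$

Put $w_n=(1+|\Delta L_n|+|\varepsilon_n|)^{k-1}$ and $\zeta=1+|\widehat Z(0)-Z(0)|$. Then $\zeta=O_p(1)$, and $\|w_n\|_2\le C$ by Proposition 4.1. Apply (5.1) on the segment from $\Delta L_n$ to $\Delta L_n+\varepsilon_n$, and then on the segment from there to $\widehat{\Delta L}_n$. Averaging over $n$ yields
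$$\sup_\Theta|\widehat M_N-M_N|\le\frac CN\sum_{n=1}^Nw_n|\varepsilon_n|+\frac{C\zeta^k}N\sum_{n=1}^N\rho^nw_n.$$
The first sum has expectation at most $CNh_N^{1/2}$ by the Cauchy–Schwarz inequality. The second has expectation at most $C$. Markov's inequality completes the proof. ∎

### 5.2. Approximate minimizers for an i.i.d. sample

The remaining conditions are the usual ones for GMM estimation from the true increments.

**Assumption 4.** With $\xi=L(1)$, the following hold.

i) The point $\vartheta_0$ is interior to $\Theta$ and is the unique zero of $M$.

ii) $\mathbb E\sup_\vartheta|g(\xi,\vartheta)|<\infty$ and $\mathbb E|g(\xi,\vartheta_0)|^2<\infty$.

iii) On a fixed ball in $\Theta$ centred at $\vartheta_0$, the derivative $\nabla_\vartheta g(\xi,\cdot)$ almost surely exists and is Lipschitz with constant $\alpha(\xi)$, where $\mathbb E\alpha(\xi)<\infty$.

iv) The matrix $G_0=-\mathbb E\nabla_\vartheta g(\xi,\vartheta_0)$ exists and has rank $r$.

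v) $W_N$ converges in probability to a deterministic positive definite matrix $W$.

We write
$$\Omega_0=\mathbb E\,g(\xi,\vartheta_0)g(\xi,\vartheta_0)^T,\qquad\Lambda=(G_0^TWG_0)^{-1}G_0^TW.$$
We shall use the uniform law of large numbers [12, Lemma 2.4]. It states that if the sample is i.i.d., $\Theta$ is compact, $g$ is continuous in $\vartheta$ and $\mathbb E\sup_\vartheta|g(\xi,\vartheta)|<\infty$, then $M$ is continuous and $\sup_\Theta|M_N-M|=o_p(1)$. The next proof is the argument of [13, Section 3] in the present smooth setting.

**Proposition 5.2.** *Under Assumption 4, let $\vartheta_N$ be random elements of $\Theta$ such that*
$$|M_N(\vartheta_N)|_{W_N}\le\inf_\Theta|M_N|_{W_N}+o_p(N^{-1/2}).\tag{5.2}$$
*Then $\vartheta_N-\vartheta_0=\Lambda M_N(\vartheta_0)+o_p(N^{-1/2})$.*

*Proof.* By v), stochastic orders are the same in the norms $|\cdot|_{W_N}$ and $|\cdot|$. The central limit theorem gives $M_N(\vartheta_0)=O_p(N^{-1/2})$, so $M_N(\vartheta_N)=O_p(N^{-1/2})$ by (5.2). The uniform law of large numbers then gives $M(\vartheta_N)=o_p(1)$. Since $\Theta$ is compact and $M$ is continuous with unique zero $\vartheta_0$, it follows that $\vartheta_N\to\vartheta_0$ in probability.

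Let $\ell_N(\vartheta)=M_N(\vartheta_0)-G_0(\vartheta-\vartheta_0)$. On the ball in iii),
$$|M_N(\vartheta)-\ell_N(\vartheta)|\le a_N|\vartheta-\vartheta_0|+b_N|\vartheta-\vartheta_0|^2,\tag{5.3}$$
where, by the law of large numbers,
$$a_N=|\nabla_\vartheta M_N(\vartheta_0)+G_0|=o_p(1),\qquad b_N=\frac1N\sum_{n=1}^N\alpha(\Delta L_n)=O_p(1).$$
At $\vartheta=\vartheta_N$ this gives $|G_0(\vartheta_N-\vartheta_0)|\le O_p(N^{-1/2})+o_p(1)|\vartheta_N-\vartheta_0|$. Since $G_0$ is injective, $\vartheta_N-\vartheta_0=O_p(N^{-1/2})$.

The minimizer of $|\ell_N|_{W_N}$ over $\mathbb R^r$ is
$$\vartheta_N^*=\vartheta_0+(G_0^TW_NG_0)^{-1}G_0^TW_NM_N(\vartheta_0)=\vartheta_0+\Lambda M_N(\vartheta_0)+o_p(N^{-1/2}).$$
It lies in the ball with probability tending to one. By (5.3), $M_N-\ell_N=o_p(N^{-1/2})$ at both $\vartheta_N$ and $\vartheta_N^*$, so (5.2) implies
$$|\ell_N(\vartheta_N)|_{W_N}\le|\ell_N(\vartheta_N^*)|_{W_N}+o_p(N^{-1/2}).$$
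The residual $\ell_N(\vartheta_N^*)$ is $O_p(N^{-1/2})$ and is $W_N$-orthogonal to the range of $G_0$. Hence
$$|G_0(\vartheta_N-\vartheta_N^*)|_{W_N}^2=|\ell_N(\vartheta_N)|_{W_N}^2-|\ell_N(\vartheta_N^*)|_{W_N}^2=o_p(N^{-1}),$$
and $\vartheta_N-\vartheta_N^*=o_p(N^{-1/2})$. ∎

### 5.3. Consistency and asymptotic normality

**Theorem 5.3.** *Let $Y$ be an MCARMA process driven by $L_{\vartheta_0}$, and let Assumptions 1–4 hold. If $Nh_N\to0$, then $\widehat\vartheta_N$ is consistent and*
$$N^{1/2}(\widehat\vartheta_N-\vartheta_0)\xrightarrow{d}\mathcal N(0,\Sigma),\qquad\Sigma=(G_0^TWG_0)^{-1}G_0^TW\Omega_0WG_0(G_0^TWG_0)^{-1}.$$
*Moreover, $\widehat\vartheta_N$ differs by $o_p(N^{-1/2})$ from the GMM estimator computed from the true increments.*

*Proof.* Since $\widehat\vartheta_N$ minimizes $|\widehat M_N|_{W_N}$, the triangle inequality gives
$$|M_N(\widehat\vartheta_N)|_{W_N}\le\inf_\Theta|M_N|_{W_N}+2\sup_\Theta|\widehat M_N-M_N|_{W_N}.$$
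The last term is $o_p(N^{-1/2})$ by Proposition 5.1, because $Nh_N\to0$. So Proposition 5.2 applies to $\widehat\vartheta_N$. It also applies to the estimator computed from the true increments. Both therefore equal $\vartheta_0+\Lambda M_N(\vartheta_0)+o_p(N^{-1/2})$. Finally, $N^{1/2}M_N(\vartheta_0)\xrightarrow{d}\mathcal N(0,\Omega_0)$ and $\Sigma=\Lambda\Omega_0\Lambda^T$. ∎

**Remark 5.4.** The hypotheses of [5, Theorem 6.5], with the derivative bound read as uniform in $\vartheta$, imply ours. That theorem assumes differentiability of $g(x,\cdot)$ for every $x$, which gives continuity. It imposes conditions i)–vi) of [5, Theorem 6.1], which give compactness of $\Theta$ and Assumption 4. Its bounded $k$th derivative and finite moment of order $2k$ give Assumption 3.

The following hypotheses of [5] have not been used:

- moments of $L(1)$ of order above $\max\{2,2k-2\}$;
- the moment conditions on the $x$-derivatives of $g$ of orders $1,\dots,k-1$;
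- all conditions on the $x$-derivatives of $\nabla_\vartheta g$, including their existence;
- the nonsingularity of $\Omega_0$.

For moment functions of the form $f(x)-\mu(\vartheta)$, such as those that match characteristic functions, uniformity in $\vartheta$ is automatic.

## 6. A counterexample for derivative bounds depending on the parameter

Step 1 of the proof of [5, Theorem 6.2] passes from pointwise to uniform convergence in $\vartheta$ by applying a law of large numbers for i.i.d. samples to the perturbed sample. We show that bounds for each separate $\vartheta$ cannot justify this step. The reason is that the reconstructed increments may fall outside the support of $L(1)$.

**Proposition 6.1.** *Suppose that the derivative bounds in [5, Theorem 6.5] are allowed to depend on $\vartheta$. Then there is a model satisfying all hypotheses of that theorem, with $\vartheta_0=1$, in which every choice of minimizer $\widehat\vartheta_N$ tends to $0$ in probability whenever $Nh_N\to0$.*

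*Proof.* Let $L_\vartheta$ be a Poisson process of rate $\vartheta\in\Theta=[0,2]$, and let $\vartheta_0=1$. Take $P(z)=(z+1)^2$, $Q(z)=z+1$ and $W_N=I_2$. Choose a smooth function $\psi\ge0$ with compact support in $(0,1/2)$ and $\psi(1/4)=1$. Set
$$g(x,\vartheta)=\begin{pmatrix}x-\vartheta-\vartheta^{-1}\psi(x/\vartheta)\\ \vartheta(x^2-2)\end{pmatrix},$$
where the term containing $\psi$ is zero for $\vartheta=0$.

*The hypotheses hold.* Assumptions 1 and 2 are clear. For fixed $x$, the term containing $\psi$ vanishes near $\vartheta=0$, so $g(x,\cdot)$ is smooth. For fixed $\vartheta$, both $g$ and $\partial_\vartheta g$ are polynomials in $x$ of degree at most two plus smooth functions of compact support. The conditions of [5] on $x$-derivatives and their moments thus hold with derivatives of order two.

For integer $x$, the term containing $\psi$ vanishes on all of $\Theta$. Hence
$$\alpha(x)=\max_{\vartheta\in\Theta}\big(|g|^2+|\partial_\vartheta g|+|\partial_\vartheta^2g|\big)(x,\vartheta)$$
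is finite everywhere and satisfies $\mathbb E\alpha(L(1))<\infty$. This gives the domination and Lipschitz conditions. Finally, $M(\vartheta)=(1-\vartheta,0)^T$ and $G_0=(1,0)^T$, and $\Omega_0$ is the nonsingular covariance matrix of $(L(1),L(1)^2)$.

*The conclusion fails.* Here $Y(t)=\int_{-\infty}^te^{-(t-u)}dL(u)>0$, and the coefficients in (3.3) are $F_0=K=1$ and $H=0$. Thus
$$\widehat{\Delta L}_n=\Delta L_n+T_nY-\int_{n-1}^nY(u)\,du.$$
Let $\tau$ be the first $n\ge1$ with $\Delta L_n=0$; it is almost surely finite. For $u\in[0,1]$ we have $Y(\tau-1+u)=e^{-u}Y(\tau-1)$. Strict convexity and (4.3) give
$$0<\widehat{\Delta L}_\tau\le h_NY(\tau-1).$$
So $t_N=4\widehat{\Delta L}_\tau$ is positive, and $Nt_N\to0$ almost surely.

Let $\bar x_N$ and $S_N$ be the sample means of $\widehat{\Delta L}_n$ and $(\widehat{\Delta L}_n)^2-2$. Apply Proposition 5.1 to the function $x\mapsto(x,x^2-2)$. It shows that $\bar x_N\to1$ in probability and that $N^{1/2}S_N$ has a nondegenerate normal limit. In particular, $\mathbb P(S_N=0)\to0$.

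The first component of $\widehat M_N$ equals $\bar x_N$ at $\vartheta=0$. Once $N\ge\tau$ and $t_N\le2$, it is at most $\bar x_N-(Nt_N)^{-1}$ at $\vartheta=t_N$. With probability tending to one, it therefore has a zero $\vartheta'\in(0,t_N)$. The second component is $\vartheta S_N$, so
$$\widehat\vartheta_N|S_N|\le|\widehat M_N(\widehat\vartheta_N)|\le|\widehat M_N(\vartheta')|=\vartheta'|S_N|.$$
Hence $0\le\widehat\vartheta_N\le t_N$ with probability tending to one. ∎
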